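\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Syz}{\mathcal{S}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}
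\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Theta-regularity of curves in abelian varieties]{On the Order of Growth of the Theta-Regularity of Curves in Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $s$ be the least dimension of a non-zero abelian subvariety of a complex
polarized abelian variety of dimension $g$. We prove that a reduced curve of
degree $d$ in this variety has theta-regularity less than $16d/s+10$, and we
construct curves showing that the order $d/s$ is best possible for all $g$ and
$s$. The earlier bound, due to Lombardi and Niu, is $4d+2g+1$. Two consequences
are given. The first is that on a simple principally polarized abelian variety
of any dimension, a curve of $e$ times the minimal class is cut out by theta
functions of order $16e+6$. The second is a B\'ezout inequality for two curves.
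\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g\geq 2$, and let $L$ be an
ample line bundle on $A$. A coherent sheaf $\FF$ on $A$ determines the closed sets
\[
    V^i(\FF)=\{\alpha\in\Pic^0(A) : H^i(A,\FF\otimes\alpha)\neq 0\},
\]
and $\FF$ is called \emph{$M$-regular} if $\codim V^i(\FF)>i$ for all $i>0$.
(The empty set has infinite codimension.) By a \emph{curve} we mean a reduced
closed subscheme $C\subset A$ of pure dimension one. Its \emph{degree} is
$d=(L\cdot C)$, and its ideal sheaf is denoted by $\II_C$. In \cite{PP1},
Pareschi and Popa introduced the following analogue of Castelnuovo--Mumford
regularity.

\begin{defn}
    The \emph{theta-regularity} $\reg_L(C)$ of $C$ is the least integer $m$ such
    that $\II_C\otimes L^{m-1}$ is $M$-regular.
\end{defn}

They showed in \cite[Theorem 6.3]{PP1} that
\begin{equation}
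    \label{generation}
    \II_C\otimes L^m \text{ is globally generated for all } m\geq \reg_L(C).
\end{equation}
Thus $C$ is cut out, as a scheme, by theta functions of order $\reg_L(C)$.

In projective space, the problem of bounding the regularity of a curve by its
degree goes back to Castelnuovo. It was solved by Gruson, Lazarsfeld, and Peskine
\cite{GLP}, who showed that a non-degenerate integral curve of degree $d$ in
$\PP^n$ is $(d-n+2)$-regular. For abelian varieties, the best bound that we know
of in the literature is \cite[Theorem 1.1]{LN}.

\begin{thm}[{\bf Lombardi--Niu}]
    \label{LN-theorem}
    If $C\subset A$ is an integral curve of degree $d$, then
    \[ \reg_L(C)\leq 4d+2g+1. \]
\end{thm}

This leaves open the true size of $\reg_L(C)$. For example, an Abel--Jacobi
curve in its Jacobian has $d=g$ and $\reg_L(C)\leq 3$ (see \cite{PP1}), while
Theorem \ref{LN-theorem} gives $6g+1$. One may therefore hope for a bound that
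depends only on the ratio $d/g$. Products of elliptic curves show that no such
bound holds in general, and the following invariant measures the obstruction.

\begin{defn}
    We denote by $s(A)$ the least dimension of a non-zero abelian subvariety of $A$.
\end{defn}

Note that $s(A)=g$ if $A$ is simple, and that $s(A)\leq g/2$ otherwise, by
Poincar\'e's reducibility theorem. Our main result is the following.

\begin{thm}
    \label{main-theorem}
    Let $s=s(A)$, and let $C\subset A$ be a curve of degree $d$. Then
    \[
        H^i(A,\II_C\otimes L^k\otimes\alpha)=0
        \quad\text{for all } i>0,~\alpha\in\Pic^0(A), \text{ and }
        k\geq 4\left\lfloor \frac{8d}{2s+1}\right\rfloor+9 .
    \]
    In particular,
    \[ \reg_L(C)<\frac{16d}{s}+10. \]
\end{thm}

The order $d/s$ cannot be improved, for any of the possible values of $g$ and $s$.

\begin{thm}
    \label{lower-theorem}
    Let $g\geq 2$ and $s\geq 1$ be integers with $g=s$ or $g\geq 2s$. Then there
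    is a principally polarized abelian variety $(A,L)$ of dimension $g$, with
    $s(A)=s$, that contains integral curves $C$ of arbitrarily large degree $d$
    satisfying
    \[ \reg_L(C)\geq \frac{d}{2s}. \]
\end{thm}

\begin{rem}
(a) Theorems \ref{main-theorem} and \ref{lower-theorem} determine the maximal
rate of growth of theta-regularity up to an absolute factor. We do not determine
the best coefficient of $d/s$, which lies between $1/2$ and $16$.

\noindent (b) If $s\geq 4$, then Theorem \ref{main-theorem} improves
Theorem \ref{LN-theorem} for every $d$, and for simple $A$ the gain is a factor
of order $g$. If $s\leq 3$, then Theorem \ref{main-theorem} removes the
dependence on $g$, but has a larger coefficient of $d$. Also,
Theorem \ref{LN-theorem} holds over any algebraically closed field, whereas our
proofs use characteristic zero.
\end{rem}

Now suppose that $L$ is a principal polarization. The class $L^{g-1}/(g-1)!$ is
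called the \emph{minimal class}, and curves that represent its multiples occur in
the theory of Prym--Tyurin varieties (see \cite[Chapter 12]{BL}). For such curves
our bound does not involve $g$.

\begin{cor}
    \label{class-corollary}
    Let $(A,L)$ be a simple principally polarized abelian variety, and let $C$ be
    a curve that is numerically equivalent to $e$ times the minimal class. Then
    $\reg_L(C)\leq 16e+6$.
\end{cor}

We also obtain a B\'ezout inequality. The curves that prove
Theorem \ref{lower-theorem} show that its order, $dd'/s$, is best possible.

\begin{cor}
    \label{bezout-corollary}
    Let $s=s(A)$, and let $C$ and $C'$ be curves in $A$ of degrees $d$ and $d'$
    with no common component. Then
    \[ \length(C\cap C')\leq \reg_L(C)\,d'<\Big(\frac{16d}{s}+10\Big)d'. \]
\end{cor}

These four statements are proved in Section \ref{sec5}.

The proof of Theorem \ref{main-theorem} has two ingredients. Recall that a line
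bundle $M$ on $A$ is \emph{$r$-very ample} if the restriction map
$H^0(A,M)\rightarrow H^0(\Gamma,M|_\Gamma)$ is surjective for every finite
subscheme $\Gamma\subset A$ of length at most $r+1$. The first ingredient says
that $r$-very ampleness saves a factor of $r+1$ in the regularity of every curve.

\begin{prop}
    \label{fitting-prop}
    Let $M$ be an $r$-very ample line bundle on $A$, with $r\geq 1$. Let
    $C\subset A$ be a curve, and put
    \[ m=\left\lfloor\frac{2(M\cdot C)}{r+1}\right\rfloor+2 . \]
    Then $H^i(A,\II_C\otimes M^m\otimes L')=0$ for all $i>0$ and all ample line
    bundles $L'$.
\end{prop}

As in \cite{GLP}, we recover $\II_C$ as the Fitting ideal of an auxiliary line
bundle on $C$. The approach of \cite{GLP} was carried over to abelian varieties in
\cite{LN}. The saving comes from presenting the line bundle by very few of its
sections. The details are in Section \ref{sec4}.

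To apply Proposition \ref{fitting-prop}, we need a fixed power of $L$ that is
$r$-very ample with $r$ of order $s$. Bauer and Szemberg \cite{BS} proved that
$L^k$ is $(k-2)$-jet ample, and hence $(k-2)$-very ample (see \cite{Caucci} for a
refinement). For principal polarizations, finite subschemes in theta-general
position are studied in \cite{PPC} and \cite{GL}, where they are shown to impose
many more conditions on a general translate of the linear system. The subschemes
that we meet are base schemes, and we have no control over their position. The
second ingredient therefore applies to all finite subschemes.

\begin{prop}
    \label{ample-prop}
    Let $s=s(A)$. For every $k\geq 2$, the line bundle $L^k$ is $(k-2)s$-very ample.
\end{prop}

For the proof, given in Section \ref{sec3}, we consider families of linear
relations among products of theta functions. Where a coefficient vanishes, we get
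a shorter relation. If no coefficient ever vanishes, then the family lies in a
coset of a compact subgroup of a commutative Lie group, and quasi-periodicity
reduces the question to one about sums of subvarieties of a simple abelian
variety. Theorem \ref{main-theorem} follows from Propositions \ref{fitting-prop}
and \ref{ample-prop} by taking $M=L^4$.

\section{Review of Theta Functions and Generic Vanishing}
\label{sec2}

Throughout, a \emph{subvariety} is closed and irreducible, and a simple abelian
variety is non-zero. We use Chow's theorem and GAGA without comment.

Write $A=\CC^g/\Lambda$. Let $H$ be the positive definite Hermitian form attached
to $L$, taken to be linear in the first variable. By \cite[Chapters 2 and 3]{BL},
$H^0(A,L)$ is the space of entire functions $\theta$ on $\CC^g$ such that
\begin{equation}
    \label{automorphy}
    \theta(t+\lambda)=a(\lambda,t)\theta(t),\qquad
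    a(\lambda,t)=\chi(\lambda)\exp\big(\pi H(t,\lambda)+\tfrac{\pi}{2}H(\lambda,\lambda)\big),
\end{equation}
for all $\lambda\in\Lambda$, where $\chi$ is a semicharacter. Let
\[ \Lambda(L)=\{\mu\in\CC^g : \Imag H(\mu,\Lambda)\subset\ZZ\}\supset\Lambda \]
be the lattice dual to $\Lambda$ with respect to $\Imag H$. We put
\[ \theta_x(t)=\theta(t-x)\qquad\text{and}\qquad \eta_\mu(t)=\exp(-\pi H(t,\mu)). \]

\begin{defn}
    For $k\geq 1$ and $u\in\CC^g$, let $T_k(u)$ be the linear span of the
    products $\theta^{(1)}_{x_1}\cdots\theta^{(k)}_{x_k}$, where
    $\theta^{(1)},\dots,\theta^{(k)}\in H^0(A,L)$ and $x_1+\cdots+x_k=u$.
\end{defn}

\begin{lem}
    \label{periodicity}
    The following assertions hold.
    \begin{enumerate}[(a)]
        \item For $\lambda\in\Lambda$, the function $\theta_{x+\lambda}$ is a
            non-zero constant multiple of $\eta_\lambda\theta_x$.
        \item For $\mu\in\Lambda(L)$, we have $T_k(u+\mu)=\eta_\mu T_k(u)$.
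        \item We have $T_k(0)\subset H^0(A,L^k)$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Part (a) is immediate from \eqref{automorphy}. The same equation shows that
    $T_1(u)$ is the space of all entire functions $f$ with
    \[ f(t+\lambda)=a(\lambda,t)\exp(-\pi H(u,\lambda))f(t) \]
    for all $\lambda\in\Lambda$, and this gives (c). For $\mu\in\Lambda(L)$ we
    have $H(\lambda,\mu)-H(\mu,\lambda)\in 2i\ZZ$, so
    $\eta_\mu(t+\lambda)=\exp(-\pi H(\mu,\lambda))\eta_\mu(t)$. This proves (b)
    for $k=1$, and hence for all $k$.
\end{proof}

The next lemma is known (see \cite{Prasad} and \cite{Debarre}). We include the
short proof.

\begin{lem}
    \label{sum-lemma}
    Let $F$ and $Y$ be subvarieties of a simple abelian variety $B$. If
    $\dim(F-Y)<\dim F+\dim Y$, then $F-Y=B$.
\end{lem}

\begin{proof}
    Let $z$ be a smooth point of $Z=F-Y$. The fibre of $F\times Y\rightarrow Z$
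    over $z$ has positive dimension, so there is an irreducible curve
    $\Sigma\subset F$ with $\Sigma-z\subset Y$. For each $p\in\Sigma$, the curve
    $\Sigma-(p-z)$ lies in $Z$ and passes through $z$. Hence an invariant
    $1$-form that vanishes on the tangent space of $Z$ at $z$ vanishes along
    $\Sigma$. It then vanishes on the abelian subvariety generated by
    $\Sigma-\Sigma$, which is $B$. Thus $\dim Z=\dim B$.
\end{proof}

A coherent sheaf $\FF$ on $A$ is a \emph{$GV$-sheaf} if $\codim V^i(\FF)\geq i$
for all $i>0$. It satisfies \emph{$IT_0$} if $V^i(\FF)$ is empty for all $i>0$.
Ample line bundles satisfy $IT_0$, and sheaves that satisfy $IT_0$ are
$M$-regular. We need a variant of \cite[Proposition 3.1]{PP3} in which neither
sheaf is locally free. The first half of the proof is the argument given there.

\begin{lem}
    \label{tensor-lemma}
    Let $\FF$ be a $GV$-sheaf that is locally free outside a curve, and let $\GG$
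    be a coherent sheaf satisfying $IT_0$. Then $\FF\otimes\GG$ satisfies $IT_0$.
\end{lem}

\begin{proof}
    Since $\GG$ may be replaced by $\GG\otimes\alpha$, it is enough to show that
    $H^i(A,\FF\otimes\GG)=0$ for $i>0$. Let $\mathbf{R}\Phi$ be the
    Fourier--Mukai functor from $A$ to $\Pic^0(A)$. By base change,
    $\widehat{\GG}=\mathbf{R}\Phi\,\GG$ is a vector bundle, and $R^j\Phi\,\FF$ is
    supported on $V^j(\FF)$, which has dimension at most $g-j$. Mukai's inversion
    theorem \cite[Theorem 2.2]{Mukai} expresses $\GG$ as the transform of
    $(-1)^*\widehat{\GG}[g]$. So the projection formula gives
    \[
        \HH^i(A,\FF\otimes^{\mathbf{L}}\GG)\cong
        \HH^{g+i}\big(\Pic^0(A),\mathbf{R}\Phi\,\FF\otimes(-1)^*\widehat{\GG}\big).
    \]
    We have $H^l(R^j\Phi\,\FF\otimes(-1)^*\widehat{\GG})=0$ whenever $l+j>g$.
    Hence both sides vanish for $i>0$.

    Now consider the truncation triangle
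    $\mathcal{T}\rightarrow\FF\otimes^{\mathbf{L}}\GG\rightarrow\FF\otimes\GG$.
    The cohomology sheaves of $\mathcal{T}$ lie in degrees at most $-1$ and are
    supported on a curve. Thus $\HH^j(A,\mathcal{T})=0$ for $j>0$, and the lemma
    follows.
\end{proof}

\section{Proof of Proposition \ref{ample-prop}}
\label{sec3}

In this section $s=s(A)$, and $\Gamma\subset A$ is a finite subscheme of length
$n\geq 1$, with coordinate ring $R$. We lift each point of $\Gamma$ to $\CC^g$,
so that entire functions restrict to elements of $R$. If $\theta\neq 0$, then
$\theta_x$ is a unit of $R$ for all $x$ in a dense open subset of $\CC^g$. The
dual space $R^*$ is an $R$-module, by the rule $(fc)(h)=c(fh)$. Projective spaces
parametrize lines.

Let $\Lambda$ act on $\CC^g\times\PP(R^*)$ by
\[ \lambda\cdot(u,[c])=(u+\lambda,[\eta_\lambda^{-1}c]). \]
The quotient is a projective bundle $\varpi:P(\Gamma)\rightarrow A$, of total
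dimension $g+n-1$. For $k\geq 1$ we define the set of relations
\[ X_k(\Gamma)=\{(u,[c])\in P(\Gamma) : c \text{ vanishes on } T_k(u)\}. \]
It is well defined by part (b) of Lemma \ref{periodicity}. It is a closed
algebraic subset, because it is given by the holomorphic equations
$c\big(\theta^{(1)}_{x_1}\cdots\theta^{(k)}_{u-x_1-\cdots-x_{k-1}}\big)=0$.
If $k\geq 2$ and $\theta_x$ is a unit, then the definition of $T_k(u)$ shows that
\begin{equation}
    \label{lowering}
    (u,[c])\in X_k(\Gamma)\ \Longrightarrow\ (u-x,[\theta_xc])\in X_{k-1}(\Gamma).
\end{equation}
As $\varpi$ is proper, it follows that
\begin{equation}
    \label{onto}
    X_k(\Gamma)\neq\emptyset\ \Longrightarrow\ \varpi(X_{k-1}(\Gamma))=A .
\end{equation}

For a subscheme $\Gamma'\subset\Gamma$ we have $P(\Gamma')\subset P(\Gamma)$ and
$X_k(\Gamma')=X_k(\Gamma)\cap P(\Gamma')$. If $\Gamma'$ has length $n-1$, then we
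call $P(\Gamma')$ a \emph{boundary divisor} of $P(\Gamma)$. (It is empty if
$n=1$.) Its complement is a bundle of affine spaces over $A$. The ideal of such a
$\Gamma'$ is a line $\CC\varepsilon\subset R$, and $P(\Gamma')$ has the equation
$c(\varepsilon)=0$. There is a point $p$ of $\Gamma$ with
$f\varepsilon=f(p)\varepsilon$ for all $f\in R$. So, for two such ideals, the
action of $\Lambda$ multiplies the function $c(\varepsilon')/c(\varepsilon)$ by
constants. Hence all boundary divisors are numerically equivalent.

We need three lemmas. The first describes the families of functionals that avoid
a boundary divisor.

\begin{lem}
    \label{subgroup-lemma}
    Let $F\subset P(\Gamma)$ be a subvariety that is disjoint from some boundary
    divisor, and let $(u_0,[c_0])\in F$. After replacing $\Gamma$ by a suitable
    subscheme $\Gamma_0$ with $F\subset P(\Gamma_0)$, the following assertions hold.
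    \begin{enumerate}[(a)]
        \item The map $R\rightarrow R^*$, $f\mapsto fc_0$, is an isomorphism.
        \item There are a complex subspace $U\subset\CC^g$, a lattice $\Lambda_1$
            of $U$ contained in $\Lambda$, and a linear map $\ell:U\rightarrow R$,
            such that $B_1=U/\Lambda_1$ is an abelian variety and
            $\eta_\lambda e^{\ell(\lambda)}\in\CC^\times$ for all
            $\lambda\in\Lambda_1$.
        \item There is a subvariety $F_1\subset B_1$, containing $0$ and
            generating $B_1$, that is mapped isomorphically onto $F$ by
            $v\mapsto(u_0+v,[e^{\ell(v)}c_0])$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Let $D$ be a boundary divisor disjoint from $F$. Any other boundary divisor
    $P(\Gamma')$ has degree zero on all curves in $F$, so it either contains $F$
    or is disjoint from $F$. In the first case we replace $\Gamma$ by $\Gamma'$,
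    and $D$ by the boundary divisor $D\cap P(\Gamma')$ of $P(\Gamma')$. After
    finitely many steps, $F$ is disjoint from every boundary divisor.

    If $(u,[c])\in F$, then $c$ now vanishes on no one-dimensional ideal, and
    therefore on no non-zero ideal. The kernel of $f\mapsto fc$ is an ideal on
    which $c$ vanishes, so this map is an isomorphism. This proves (a), and shows
    that $c\in R^\times c_0$.

    Consider the connected commutative complex Lie group
    \[ G=\big(\CC^g\times(R^\times/\CC^\times)\big)\big/\{(\lambda,\eta_\lambda^{-1}) : \lambda\in\Lambda\}, \]
    whose Lie algebra is $\CC^g\oplus R/\CC$. The map
    $(v,f)\mapsto(u_0+v,[fc_0])$ identifies $G$ with an open subset of
    $P(\Gamma)$ that contains $F$. Let $F_1\subset G$ correspond to $F$, so that
    $0\in F_1$, and let $\widetilde{F}$ be a resolution of $F$. The invariant
    $1$-forms of $G$ pull back to holomorphic forms on $\widetilde{F}$. Hence,
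    for a base point lying over $0$, the map $\widetilde{F}\rightarrow G$ factors
    through a homomorphism from the Albanese variety of $\widetilde{F}$ to $G$.
    The image of this homomorphism is an abelian variety $B_1\subset G$,
    generated by $F_1$.

    The intersection of $B_1$ with $R^\times/\CC^\times$ is a compact analytic
    subset of an affine variety, so it is finite. Therefore the Lie algebra of
    $B_1$ is the graph of a linear map $U\rightarrow R/\CC$, for some subspace
    $U\subset\CC^g$. We lift this map to $\ell:U\rightarrow R$, and we take
    $\Lambda_1$ to be the kernel of $U\rightarrow G$, $v\mapsto(v,e^{\ell(v)})$.
    Then (b) and (c) hold.
\end{proof}

\begin{lem}
    \label{span-lemma}
    Let $k\geq 1$, let $u_0\in\CC^g$, and let $\ell:\CC^g\rightarrow R$ be
    linear. Then the spaces $e^{\ell(v)}T_k(u_0+v)$, for $v\in\CC^g$, span $R$.
\end{lem}

\begin{proof}
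    The span contains a unit. By part (b) of Lemma \ref{periodicity}, it is
    stable under multiplication by the elements $\xi_\mu=\eta_\mu e^{\ell(\mu)}$,
    for $\mu\in\Lambda(L)$. So it suffices to show that these elements generate
    the algebra $R$, that is, that they separate the points and the tangent
    vectors of $\Gamma$.

    Let $p$ and $p'$ be lifted points of $\Gamma$ with $\xi_\mu(p)=\xi_\mu(p')$
    for all $\mu\in\Lambda(L)$. Put $w=p-p'$ and
    $\ell_1(v)=\ell(v)(p)-\ell(v)(p')$. Then
    \begin{equation}
        \label{separation}
        \ell_1(\mu)-\pi H(w,\mu)\in 2\pi i\ZZ\qquad\text{for all }\mu\in\Lambda(L).
    \end{equation}
    Taking real parts, we find that $\Real\ell_1(v)=\pi\Real H(v,w)$ on a
    lattice, and hence on $\CC^g$. Both $\ell_1$ and $H(\cdot,w)$ are complex
    linear, so $\ell_1(v)=\pi H(v,w)$. Now \eqref{separation} says that
    $\Imag H(\Lambda(L),w)\subset\ZZ$. Thus $w\in\Lambda$, and $p=p'$.

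    Next let $\partial$ be a tangent vector of $\Gamma$, given by differentiation
    in a direction $w\in\CC^g$, with $\partial\xi_\mu=0$ for all $\mu$. Then
    $\partial(\ell(v))=\pi H(w,v)$ for $v\in\Lambda(L)$, and hence for
    $v\in\CC^g$. The left side is complex linear in $v$ and the right side is
    antilinear. So both vanish, and $w=0$.
\end{proof}

The third lemma shows that, for a family that avoids a boundary divisor, the
operation \eqref{lowering} raises the dimension by the full expected amount.

\begin{lem}
    \label{gain-lemma}
    Let $k\geq 2$, and let $B\subset A$ be a simple abelian subvariety of
    dimension $b$. Let $F\subset X_k(\Gamma)$ be a subvariety that is disjoint
    from some boundary divisor. Suppose that $\varpi(F)$ lies in a coset of $B$
    that is not contained in $\varpi(X_k(\Gamma))$. Then every fibre of
    $X_{k-1}(\Gamma)\rightarrow A/B$ has dimension at least $\dim F+b$.
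\end{lem}

\begin{proof}
    If $F$ is a point, this follows from \eqref{onto}. So let $\delta=\dim F>0$.
    We use the notation of Lemma \ref{subgroup-lemma}. In this proof $R$ is the
    ring of the subscheme $\Gamma_0$, and we regard $P(\Gamma_0)$ as a subset of
    $P(\Gamma)$. The map $B_1\rightarrow A$ has finite kernel, and its image is a
    non-zero abelian subvariety of $B$. Hence $B_1$ is isogenous to $B$, and so
    it is simple of dimension $b$.

    Let $\Omega$ be the set of $x\in\CC^g$ such that the part of
    $X_{k-1}(\Gamma)$ over the coset $u_0-x+B$ has dimension less than
    $\delta+b$. This set is open, by semicontinuity of fibre dimension. Suppose
    that it is not empty. Choose any non-zero $\theta\in H^0(A,L)$, and any
    $x\in\Omega$ for which $\theta_x$ is a unit. Define
    \[
        \begin{array}{cccc}
            \varphi: & B_1 & \dashrightarrow & \PP(R) \\
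            & y & \longmapsto & [e^{\ell(y)}\theta_{x+y}]
        \end{array}
        \qquad
        \begin{array}{cccc}
            \psi: & B_1\times\PP(R) & \longrightarrow & P(\Gamma_0) \\
            & (v,[f]) & \longmapsto & (u_0-x+v,[e^{\ell(v)}fc_0]).
        \end{array}
    \]
    These maps are well defined by part (a) of Lemma \ref{periodicity} and parts
    (a) and (b) of Lemma \ref{subgroup-lemma}. The morphism $\psi$ has finite
    fibres, and its image lies over $u_0-x+B$. The rational map $\varphi$ is
    regular on the Zariski open set $O\subset B_1$ where $\theta_{x+y}$ is a
    unit, and $0\in O$.

    For $v\in F_1$ and $y\in O$, we get from \eqref{lowering}, applied to
    $\Gamma_0$, that
    \[
        \psi(v-y,\varphi(y))=\big(u_0+v-(x+y),[\theta_{x+y}e^{\ell(v)}c_0]\big)
        \in X_{k-1}(\Gamma).
    \]
    Let $Z\subset B_1\times\PP(R)$ be the closure of the set of these points
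    $(v-y,\varphi(y))$. Then $Z$ is irreducible and
    $\psi(Z)\subset X_{k-1}(\Gamma)$. Since $x\in\Omega$, we have
    $\dim Z<\delta+b$.

    Let $\rho$ be the dimension of $\varphi(O)$. For general $y\in O$, the fibre
    of $Z$ over $\varphi(y)$ has dimension less than $\delta+b-\rho$. Let $Y$ be
    the closure of a component of the fibre of $\varphi|_O$ through $y$. Then
    $\dim Y\geq b-\rho$, and the fibre of $Z$ contains $F_1-Y$. By
    Lemma \ref{sum-lemma} we must have $F_1-Y=B_1$. Thus
    $B_1\times\{\varphi(y)\}\subset Z$ for general $y$, and by continuity also
    for $y=0$. Applying $\psi$, we conclude that
    \begin{equation}
        \label{annihilation}
        e^{\ell(v)}c_0 \text{ vanishes on } \theta_xT_{k-1}(u_0+v-x)
        \qquad\text{for all } v\in U.
    \end{equation}

    For fixed $v$, the condition in \eqref{annihilation} is the vanishing of a
    family of entire functions of $x$. It holds on a non-empty open set, so it
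    holds for all $x\in\CC^g$. As $\theta$ was arbitrary, $e^{\ell(v)}c_0$
    vanishes on $T_k(u_0+v)$ for all $v\in U$. Hence
    $u_0+B\subset\varpi(X_k(\Gamma))$, contrary to our hypothesis.
\end{proof}

We call a subvariety $W\subset P(\Gamma)$ \emph{large} if it maps onto $A/B$ for
some simple abelian subvariety $B\subset A$. (If $A$ is simple, then every
subvariety is large.)

\begin{prop}
    \label{dimension-prop}
    Let $k\geq 1$. Every large subvariety $W\subset X_k(\Gamma)$ satisfies
    \begin{equation}
        \label{dimension-bound}
        \dim W\leq g+n-2-(k-1)s .
    \end{equation}
\end{prop}

\begin{proof}
    We use induction on $k$ and, for fixed $k$, induction on $n$. The empty
    scheme serves as the start of the second induction. Since $T_1(u)$ contains a
    unit for general $u$, we have $X_1(\Gamma)\neq P(\Gamma)$, which settles
    $k=1$. Let $k\geq 2$, and fix a boundary divisor $D=P(\Gamma')$. We first
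    show that
    \begin{equation}
        \label{dominant}
        \varpi(X_k(\Gamma))=A\ \Longrightarrow\ n\geq(k-1)s+2 .
    \end{equation}

    Assume that $\varpi(X_k(\Gamma))=A$. The fibres of $X_k(\Gamma)$ over $A$ are
    linear spaces, so $X_k(\Gamma)$ is a projective subbundle over a dense open
    set. Hence it has a rational section $\sigma$, which is regular on an open
    set $A^\circ$ whose complement has codimension at least two.

    Suppose that $\sigma(A^\circ)$ is disjoint from $D$. Then, by Hartogs'
    theorem, $\sigma$ extends to a section of the affine bundle
    $P(\Gamma)\setminus D$ over all of $A$. Applying Lemma \ref{subgroup-lemma}
    to $F=\sigma(A)$, we get $U=\CC^g$ and $F_1=B_1$. Thus $c_0$ vanishes on
    $e^{\ell(v)}T_k(u_0+v)$ for all $v\in\CC^g$. By Lemma \ref{span-lemma} for
    $\Gamma_0$ we get $c_0=0$, which is absurd.

    So $\sigma(A^\circ)$ meets $D$, and there is a prime divisor $E\subset A$
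    with $\sigma(E\cap A^\circ)\subset D$. Since $A$ is a sum of simple abelian
    subvarieties, one of them, say $B$, does not stabilize $E$. Then $E+B=A$.
    Hence the closure of $\sigma(E\cap A^\circ)$ is a large subvariety of
    $X_k(\Gamma')$ of dimension $g-1$. By induction on $n$ we get
    $g-1\leq g+n-3-(k-1)s$, and this proves \eqref{dominant}.

    Now let $W\subset X_k(\Gamma)$ map onto $A/B$, where $B$ is simple of
    dimension $b$. We distinguish two cases.

    Case 1: $W\cap D$ maps onto $A/B$. Then some component of $W\cap D$ is a
    large subvariety of $X_k(\Gamma')$. Its dimension is at least $\dim W-1$, and
    \eqref{dimension-bound} follows by induction on $n$.

    Case 2: $W\cap D$ does not map onto $A/B$. Let $F$ be a component of a
    general fibre of $W\rightarrow A/B$. Then $F$ is disjoint from $D$, and
    $\dim F=\dim W-g+b$. The fibres of $P(\Gamma)\setminus D\rightarrow A$ are
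    affine, so $\varpi$ is finite on $F$. Hence $\dim F\leq b$ and
    $\dim W\leq g$. If $\varpi(X_k(\Gamma))=A$, then \eqref{dimension-bound}
    follows from \eqref{dominant}. Otherwise a general coset of $B$ is not
    contained in $\varpi(X_k(\Gamma))$, and Lemma \ref{gain-lemma} applies to
    $F$. It shows that $X_{k-1}(\Gamma)$ has a component that maps onto $A/B$ and
    has dimension at least
    \[ (g-b)+(\dim F+b)=\dim W+b\geq\dim W+s. \]
    Now \eqref{dimension-bound} follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ample-prop}]
    Suppose that $H^0(A,L^k)\rightarrow H^0(\Gamma,L^k|_\Gamma)$ is not
    surjective. By part (c) of Lemma \ref{periodicity}, $X_k(\Gamma)$ is not
    empty. By \eqref{onto}, some component of $X_{k-1}(\Gamma)$ maps onto $A$.
    This component is large and has dimension at least $g$. So
    Proposition \ref{dimension-prop} gives $n\geq(k-2)s+2$.
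\end{proof}

\section{Proof of Proposition \ref{fitting-prop}}
\label{sec4}

In this section $M$, $r$, $C$, and $m$ are as in Proposition \ref{fitting-prop}.
Note that $M$ is very ample, since $r\geq 1$. We begin with the auxiliary line
bundle.

\begin{lem}
    \label{auxiliary-lemma}
    There is a line bundle $N$ on $C$ with the following properties.
    \begin{enumerate}[(a)]
        \item $H^1(C,N\otimes M^{-1})=0$, and $N$ is globally generated.
        \item $H^1(C,N\otimes M\otimes\alpha)=0$ for all $\alpha\in\Pic^0(A)$.
        \item $h^0(C,N\otimes M)=2(M\cdot C)$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Start with a line bundle on $C$ that has $h^1=0$. If it has a non-zero
    section, then, as $C$ is reduced, this section is non-zero at some smooth
    point $p$. Twisting by $\OO_C(-p)$ lowers both $h^0$ and the Euler
    characteristic by one, so $h^1$ remains zero. Repeating this, we reach a line
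    bundle $N_0$ with $h^0(N_0)=h^1(N_0)=0$. Put $N=N_0\otimes M$.

    The sheaf $N$ is $0$-regular with respect to $M$ in the sense of Castelnuovo
    and Mumford, so it is globally generated (see
    \cite[Theorem 1.8.5]{Lazarsfeld}). This gives (a). The bundle
    $M^2\otimes\alpha$ is a translate of $M^2$, so it has a section that vanishes
    on no component of $C$. This section gives a map
    $N_0\rightarrow N\otimes M\otimes\alpha$ whose cokernel has finite support,
    and (b) follows. Part (c) follows from (b) and the Riemann--Roch theorem.
\end{proof}

Put $W=H^0(A,M)$ and $E=H^0(C,N\otimes M)$. We show that each new section of $N$
accounts for at least $r+1$ new dimensions of $E$, except in the last two steps.
The proof starts with a standard observation on linear spaces of matrices of
bounded rank (compare \cite{Flanders}).

\begin{lem}
    \label{filling-lemma}
    Let $Q\subset E$ be a subspace. Then one of the following holds.
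    \begin{enumerate}[(a)]
        \item There is $\sigma\in H^0(C,N)$ with $\dim(Q+\sigma W)\geq\dim Q+r+1$.
        \item There are $\sigma,\sigma'\in H^0(C,N)$ with $Q+\sigma W+\sigma'W=E$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Choose $\sigma$ so that the rank $\rho$ of the map $W\rightarrow E/Q$,
    $f\mapsto\sigma f$, is maximal. We may assume that $\rho\leq r$. Let $K$ be
    the kernel of this map. We claim that
    \begin{equation}
        \label{bounded-rank}
        K\cdot H^0(C,N)\subset Q+\sigma W .
    \end{equation}
    Suppose instead that $\tau f\notin Q+\sigma W$, with $\tau\in H^0(C,N)$ and
    $f\in K$. Choose $f_1,\dots,f_\rho\in W$ so that
    $\sigma f_1,\dots,\sigma f_\rho$ are independent modulo $Q$. For small
    $t\neq 0$, the elements $(\sigma+t\tau)f_1,\dots,(\sigma+t\tau)f_\rho$ and
    $t^{-1}(\sigma+t\tau)f\equiv\tau f$ are then independent modulo $Q$. This
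    contradicts the maximality of $\rho$, and proves \eqref{bounded-rank}.

    The space $K$ has codimension at most $r$ in $W$. Since $M$ is $r$-very
    ample, the base scheme of $K$ has no subscheme of length $r+1$. So it is
    finite, of length at most $r$. Let $\Delta$ be its intersection with $C$, and
    define $\KK$ by the exact sequence
    \[ 0\longrightarrow\KK\longrightarrow K\otimes\OO_C\longrightarrow\II_{\Delta/C}\otimes M\longrightarrow 0 . \]
    The Koszul map $\bigwedge^2K\otimes M^{-1}|_C\rightarrow\KK$ is surjective
    outside $\Delta$. Hence $\KK\otimes N$ has a subsheaf of finite colength that
    is a quotient of a direct sum of copies of $N\otimes M^{-1}$. As $C$ has
    dimension one, part (a) of Lemma \ref{auxiliary-lemma} gives
    $H^1(C,\KK\otimes N)=0$. Therefore
    \[ K\cdot H^0(C,N)=H^0(C,\II_{\Delta/C}\otimes N\otimes M). \]
    By \eqref{bounded-rank}, the space $Q+\sigma W$ contains every element of $E$
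    that vanishes on $\Delta$.

    Since $N$ is globally generated, it has a section $\sigma'$ with no zero on
    $\Delta$. Since $\Delta$ has length at most $r$, the space $\sigma'W$ maps
    onto $H^0(\Delta,(N\otimes M)|_\Delta)$. Thus (b) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fitting-prop}]
    We apply Lemma \ref{filling-lemma} repeatedly, starting from $Q=0$. By part
    (c) of Lemma \ref{auxiliary-lemma}, alternative (a) can be used at most $m-2$
    times. Adding zero sections if necessary, we obtain
    $\sigma_1,\dots,\sigma_m\in H^0(C,N)$ with
    \begin{equation}
        \label{filled}
        \sigma_1W+\cdots+\sigma_mW=E .
    \end{equation}
    Since $E$ generates $N\otimes M$, these sections generate $N$. So we have an
    exact sequence of sheaves on $A$,
    \begin{equation}
        \label{presentation}
        0\longrightarrow\Syz\longrightarrow\OO_A^{\oplus m}\longrightarrow N\longrightarrow 0,
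    \end{equation}
    in which $\Syz$ is locally free outside $C$.

    We tensor \eqref{presentation} with $M\otimes\alpha$, which has no higher
    cohomology. Part (b) of Lemma \ref{auxiliary-lemma} shows that
    $V^i(\Syz\otimes M)$ is empty for $i\geq 2$, and \eqref{filled} shows that
    the closed set $V^1(\Syz\otimes M)$ does not contain $\OO_A$. Hence
    $\Syz\otimes M$ is a $GV$-sheaf. Applying Lemma \ref{tensor-lemma} $m$ times,
    starting from $\GG=L'$, we find that $\Syz^{\otimes m}\otimes M^m\otimes L'$
    satisfies $IT_0$. In characteristic zero $\bigwedge^m\Syz$ is a direct
    summand of $\Syz^{\otimes m}$, so
    \begin{equation}
        \label{wedge}
        H^i\big(A,{\textstyle\bigwedge^m}\Syz\otimes M^m\otimes L'\big)=0\qquad\text{for all } i>0 .
    \end{equation}

    Finally, consider the determinant map $\bigwedge^m\Syz\rightarrow\OO_A$.
    Outside $C$ it is an isomorphism. Near a point of $C$ we have
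    $N\cong\OO_C$, and after a change of basis of $\OO_A^{\oplus m}$ we have
    $\Syz=\II_C\oplus\OO_A^{\oplus(m-1)}$. Hence the image of the determinant map
    is $\II_C$. Its kernel is supported on $C$, so no twist of the kernel has
    cohomology in degree greater than one. The proposition now follows from
    \eqref{wedge}.
\end{proof}

\section{Proofs of Theorem \ref{main-theorem}, Corollaries \ref{class-corollary} and \ref{bezout-corollary}, and Theorem \ref{lower-theorem}}
\label{sec5}

\begin{proof}[Proof of Theorem \ref{main-theorem}]
    By Proposition \ref{ample-prop}, the line bundle $M=L^4$ is $2s$-very ample.
    As $(M\cdot C)=4d$, Proposition \ref{fitting-prop} applies with
    $m=\lfloor 8d/(2s+1)\rfloor+2$. For $k\geq 4m+1$ we take
    $L'=L^{k-4m}\otimes\alpha$, and we obtain the stated vanishing. In particular
    $\II_C\otimes L^{4m+1}$ is $M$-regular, so
    \begin{equation}
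        \label{exact-bound}
        \reg_L(C)\leq 4\left\lfloor\frac{8d}{2s+1}\right\rfloor+10 .
    \end{equation}
    The right side is less than $16d/s+10$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class-corollary}]
    Here $s=g$ and $d=eg$, so $\lfloor 8d/(2s+1)\rfloor\leq 4e-1$. We substitute
    this in \eqref{exact-bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bezout-corollary}]
    Let $m=\reg_L(C)$. By \eqref{generation}, a general section of
    $\II_C\otimes L^m$ vanishes on no component of $C'$. Its zero scheme on $C'$
    has length $md'$ and contains $C\cap C'$. This proves the first inequality,
    and Theorem \ref{main-theorem} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower-theorem}]
    By Corollary \ref{bezout-corollary}, it is enough to find curves that meet a
    fixed curve of degree $s$ in many points.

    First let $s=1$. Take $A=E^g$, for an elliptic curve $E$, with the product
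    polarization. The curve $C=\{(x,nx,0,\dots,0) : x\in E\}$, with $n\geq 1$,
    has degree $d=n^2+1$. It meets the curve $E\times\{0\}$, of degree one, in
    $n^2$ points. Hence $\reg_L(C)\geq n^2\geq d/2$.

    Next let $g=s\geq 2$. By Zarhin \cite{Zarhin}, if a polynomial over
    $\mathbb{Q}$ of degree at least five has the full symmetric group as its
    Galois group, then the associated hyperelliptic Jacobian has endomorphism
    ring $\ZZ$. So there is a hyperelliptic curve $X$ of genus $s$ whose Jacobian
    $(A,L)$ is simple. Let $h:X\rightarrow\PP^1$ be the double cover, and let
    $q\mapsto\bar q$ be the hyperelliptic involution. Let $\iota:X\rightarrow A$
    be the Abel--Jacobi embedding based at a Weierstrass point. Then
    $\iota(\bar q)=-\iota(q)$, and $C'=\iota(X)$ has degree $s$.

    For $n\geq 2s+1$, choose a map $f:X\rightarrow\PP^1$ of degree $n$. After
    composing it with an automorphism of $\PP^1$, we may assume that $f$ is
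    unramified over the $2s+2$ branch points of $h$. The curve
    \[ Y=\{(p,q)\in X\times X : f(p)=h(q)\} \]
    is then smooth. It is irreducible, because the first projection makes it a
    ramified double cover of $X$. Define $a,b:Y\rightarrow A$ by
    $a(p,q)=\iota(p)$ and $b(p,q)=2\iota(q)$. Then $\deg a^*L=2s$ and
    $\deg b^*L=4sn$. The involution $(p,q)\mapsto(p,\bar q)$ of $Y$ interchanges
    $a+b$ and $a-b$. So the parallelogram law
    \[ \deg(a+b)^*L+\deg(a-b)^*L=2\deg a^*L+2\deg b^*L \]
    gives $\deg(a+b)^*L=2s(2n+1)$. Thus $C=(a+b)(Y)$ is an integral curve of
    degree
    \[ d\leq 2s(2n+1). \]

    We check that $C\neq C'$. A general point $(p,q)$ of $Y$ has $p\neq\bar q$
    and $q\neq\bar q$. If its image were $\iota(x)$, then $p+q$ would be linearly
    equivalent to $x+\bar q$. As $p\neq\bar q$, the divisor $p+q$ does not move,
    so $\bar q\in\{p,q\}$. This is impossible.

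    On the other hand, $Y$ has $(2s+2)n$ points $(p,q)$ for which $q$ is a
    Weierstrass point. Their first coordinates are distinct, and $b$ vanishes at
    them. So $C\cap C'$ has at least $(2s+2)n$ points, and
    Corollary \ref{bezout-corollary} gives
    \[ \reg_L(C)\geq\frac{(2s+2)n}{s}\geq 2n+1\geq\frac{d}{2s}. \]
    Since $\reg_L(C)$ tends to infinity with $n$, so does $d$, by
    Theorem \ref{main-theorem}.

    Finally let $s\geq 2$ and $g\geq 2s$. We take the product of the above
    Jacobian with a simple Jacobian of dimension $g-s$, with the product
    polarization. The least dimension of a non-zero abelian subvariety is still
    $s$. The curves $C\times\{0\}$ and $C'\times\{0\}$ have the same degrees and
    the same intersection as before, so the same estimate holds.
\end{proof}

We close with two examples. The first shows that Proposition \ref{ample-prop}
cannot be improved, and the second compares Theorems \ref{LN-theorem} and
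\ref{main-theorem}.

\begin{exam}
    Let $(A,L)$ be a simple Jacobian, let $X\subset A$ be an Abel--Jacobi curve,
    and let $k\geq 3$. The line bundle $L^k|_X\otimes\omega_X^{-1}$ has degree
    $(k-2)g+2\geq g$, so it is $\OO_X(\Gamma)$ for an effective divisor $\Gamma$.
    We have $H^1(X,L^k|_X)=0$ and $H^1(X,L^k|_X(-\Gamma))\neq 0$. Hence $\Gamma$
    does not impose independent conditions on $H^0(A,L^k)$, and $L^k$ is not
    $((k-2)g+1)$-very ample.
\end{exam}

\begin{exam}
    Let $C$ be an integral curve of degree $d=10g$ in a simple polarized abelian
    variety of dimension $g$. The table lists the two upper bounds for
    $\reg_L(C)$.
    \[
        \begin{array}{c|c|c|c|c}
            g & 4 & 10 & 100 & 1000 \\
            \hline
            \text{Theorem \ref{LN-theorem}} & 169 & 421 & 4201 & 42001 \\
            \text{Inequality \eqref{exact-bound}} & 150 & 162 & 166 & 166
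        \end{array}
    \]
\end{exam}

\begin{thebibliography}{99}

\bibitem{BS}
T. Bauer and T. Szemberg, \emph{Higher order embeddings of abelian varieties},
Math. Z. \textbf{224} (1997), 449--455.

\bibitem{BL}
C. Birkenhake and H. Lange, \emph{Complex Abelian Varieties}, second edition,
Springer, 2004.

\bibitem{Caucci}
F. Caucci, \emph{Higher order embeddings via the basepoint-freeness threshold},
arXiv:2404.03942.

\bibitem{Debarre}
O. Debarre, \emph{Fulton--Hansen and Barth--Lefschetz theorems for subvarieties
of abelian varieties}, J. Reine Angew. Math. \textbf{467} (1995), 187--197.

\bibitem{Flanders}
H. Flanders, \emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{GLP}
L. Gruson, R. Lazarsfeld, and C. Peskine, \emph{On a theorem of Castelnuovo, and
the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

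\bibitem{GL}
M. G. Gulbrandsen and M. Lahoz, \emph{Finite subschemes of abelian varieties and
the Schottky problem}, Ann. Inst. Fourier \textbf{61} (2011), 2039--2064.

\bibitem{Lazarsfeld}
R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{LN}
L. Lombardi and W. Niu, \emph{Theta-regularity of curves and Brill--Noether loci},
Math. Res. Lett. \textbf{23} (2016); arXiv:1410.8047.

\bibitem{Mukai}
S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to
Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{PP1}
G. Pareschi and M. Popa, \emph{Regularity on abelian varieties I},
J. Amer. Math. Soc. \textbf{16} (2003), 285--302.

\bibitem{PPC}
G. Pareschi and M. Popa, \emph{Castelnuovo theory and the geometric Schottky
problem}, J. Reine Angew. Math. \textbf{615} (2008), 25--44.

\bibitem{PP3}
G. Pareschi and M. Popa, \emph{Regularity on abelian varieties III: relationship
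with generic vanishing and applications}, in Grassmannians, Moduli Spaces and
Vector Bundles, Clay Math. Proc. \textbf{14}, Amer. Math. Soc., 2011;
arXiv:0802.1021.

\bibitem{Prasad}
D. Prasad, \emph{B\'ezout's theorem for simple abelian varieties},
Exposition. Math. \textbf{11} (1993), 465--467.

\bibitem{Zarhin}
Yu. G. Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication},
Math. Res. Lett. \textbf{7} (2000), 123--132.

\end{thebibliography}

\end{document}
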